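\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\YE}{Y_{\mathcal{E}}^{\phi}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{prpt}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\newtheorem{remt}[thm]{Remark}
\numberwithin{equation}{section}

\title[Restricted modules and equivariant $\phi$-coordinated quasi modules]
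{Restricted modules and $(G,\chi_\phi)$-equivariant $\phi$-coordinated
quasi modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Liao, Tan and Wang proved that the restricted modules of the Lie
algebra $\wh\CC_\phi[G]$ attached to a $(G,\chi)$-conformal algebra $\CC$ are
the equivariant $\phi$-coordinated quasi modules of a universal enveloping
vertex algebra. We give a short proof for arbitrary $\CC$, $G$ and $\phi$. It
rests on two computations, a residue for two fields and a substitution for
three. It uses neither the theory of nonlocal vertex algebras nor a Jacobi-type
identity for $\phi$. Beyond the definitions, we quote only the standard
axiomatics of vertex algebras and the universal property of the enveloping
vertex algebra.
\end{abstract}
\maketitle

\section{Introduction}

Restricted modules of affine and Virasoro Lie algebras are modules, or twisted
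modules, for vertex algebras (see \cite{FLM,FZ,Li1}). The reason is that their
generating functions are local. Li extended the notion of module in two ways in
order to reach algebras for which locality fails. Quasi modules \cite{Li5,Li3}
allow a product of two fields to have poles away from the diagonal. In
$\phi$-coordinated modules \cite{Li2,Li4}, the translation $x+t$ is replaced by
an associate $\phi(x,t)=e^{tp(x)\frac{d}{dx}}x$ of the additive formal group.
The $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules of \cite{JKLT}
combine both features with a group action. Chen, Liao, Tan and Wang attached a
Lie algebra $\wh\CC_\phi[G]$ to each $(G,\chi)$-conformal algebra $\CC$. Their
main theorem \cite[Theorem 5.12]{CLTW} identifies its restricted modules with
the $(G/H,\bar\chi_\phi)$-equivariant $\phi$-coordinated quasi modules of the
enveloping vertex algebra $V_{\CC/H}$, where $H=\ker\chi_\phi$. This
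correspondence has since been applied to extended affine and toroidal Lie
algebras \cite{CTY,CLY}. In this paper we give a short proof of it
(Theorem \ref{thm:main}).

Here is the idea. For a quasi local pair of fields, $a(y)b(x)$ and $b(x)a(y)$
are two expansions $\iota_+F$ and $\iota_-F$ of one fraction $F(y,x)$. A third
expansion, $F(\phi(x,t),x)$, is the generating function of the
$\phi$-products. The residue theorem for the form $F\,dy/p(y)$ reads
\[
\Res_y\,p(y)^{-1}(\iota_+F-\iota_-F)
=\sum_{gH\in G/H}\chi(g)\Res_t F\big(\chi_\phi(g)\phi(x,t),x\big).
\]
This has the shape of the bracket of $\wh\CC_\phi[G]$: the sum over the group is
a sum over poles, and $\chi(g)$ is a Jacobian. For three fields, clearing
denominators in $a(y)b(z)c(x)$ gives a series independent of the order of the
factors. Substituting $z=\phi(x,t)$ in it proves Dong's lemma, and then
substituting $y=\phi(x,s)$ proves the locality axiom for the $\phi$-products.
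So the fields lie in a vertex algebra, and the universal property of
$V_{\CC/H}$ applies.

The plan of mapping an enveloping vertex algebra into an algebra of fields is
the classical one \cite{Li1,P}, and it is also the plan of \cite{CLTW}. The
simplification is that the three bodies of results supporting it there are no
longer needed.
\begin{itemize}
\item In \cite[Section 2]{CLTW} the commutator formula comes from a
decomposition into derivatives of delta functions, a uniqueness theorem for
that decomposition, and a Jacobi-type identity adapted from \cite{BLP}, for
which $\phi$ must be inverted. Here it is one change of variable in a residue
(Lemma \ref{lem:res}).
\item In \cite[Section 3]{CLTW} the algebra of fields is first a nonlocal
vertex algebra, by the main construction of \cite{Li2}. It is then shown to be
local by \cite[Proposition 2.18]{JKLT} and a separate Dong lemma. Here Lemma
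\ref{lem:three} replaces all three, and associativity of the $\phi$-products is
never verified.
\item Equivariance is obtained in \cite{CLTW} through
\cite[Theorem 3.11]{JKLT}. Here no group acts on the auxiliary algebra, and one
scaling identity is enough.
\end{itemize}

Several ingredients are borrowed. Viewing operator products as expansions of
one function and applying the residue theorem is standard for ordinary modules
\cite{FLM,FB}. Vicedo and Young \cite{VY} used it, through coinvariants, for
quasi modules with $G$ finite cyclic and $p=1$. The $\phi$-products, the
injectivity in Lemma \ref{lem:eps} and the content of Lemma \ref{lem:mod} are
due to Li \cite{Li2} (see also \cite[Lemmas 3.3 and 3.4]{CLTW}). Identity
\eqref{eq:three} is \cite[Lemma 4.7]{Li2}, where closure under the
$\phi$-products is a hypothesis; here the computation also supplies the
closure. The choice of $U$ in Theorem \ref{thm:va} imitates the double
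commutant of operator algebra theory. All of these ingredients are proved
below.

Section 2 treats pairs of fields and Section 3 constructs the vertex algebra
of fields. Section 4 proves the main theorem and clarifies the meaning of
``restricted'' (Remark \ref{rem:restricted}). Section 5 recovers two further
results of \cite{CLTW}.

All vector spaces are over $\C$, and $\N=\{0,1,2,\dots\}$. We put $K=\C((x))$.
The space $W((y,x))$ consists of the series over $W$ in which the powers of
each variable are bounded below, and similarly for three variables.

\section{$\phi$-operations on $\E(W)$}

In this section we attach a fraction to a quasi local pair of fields and read
off their commutator from it. Fix $0\ne p(x)\in K$ and set
\[
D=p(x)\frac{d}{dx},\qquad \phi_t=\phi(x,t)=e^{tD}x=x+p(x)t+\cdots .
\]
Then $f(\phi_t)=e^{tD}f$ for $f\in K$, and $\partial_t\phi_t=p(\phi_t)$. On
series in several variables we write $D_x=p(x)\partial_x$ and
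$D_y=p(y)\partial_y$.

Fix a group $G$ with linear characters $\chi,\chi_\phi$ that satisfy the
standing assumption of \cite{CLTW}, namely
$p(\chi_\phi(g)x)=\chi(g)^{-1}\chi_\phi(g)p(x)$. Put $\Gamma=\chi_\phi(G)$ and
$H=\ker\chi_\phi$. The number $\chi(g)$ depends only on $\lambda=\chi_\phi(g)$,
and we call it $\kappa(\lambda)$. With the notation $a^\lambda(x)=a(\lambda x)$
for any series $a$, we have
\begin{equation}\label{eq:kappa}
\lambda p(x)=\kappa(\lambda)p(\lambda x),\qquad
D(a^\lambda)=\kappa(\lambda)(Da)^\lambda\qquad(\lambda\in\Gamma).
\end{equation}

Let $W$ be a vector space. A \emph{field} is an element of the $K$-vector space
$\E=\E(W)=\Hom(W,W((x)))$. Let $\CQ$ be the multiplicative set generated by
$\C^\times$ and the polynomials $y-\lambda x$ with $\lambda\in\Gamma$. It is
stable under exchanging $y$ and $x$, and under rescaling either by $\Gamma$. Set
\[
\E_2=\Hom(W,W((y,x))),\qquad \CM=\CQ^{-1}\E_2,\qquad \CO=\CQ^{-1}\C((y,x)).
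\]
A fraction $F\in\CM$ has three expansions:
\begin{gather*}
\iota_+F\in\Hom\big(W,W((y))((x))\big),\qquad
\iota_-F\in\Hom\big(W,W((x))((y))\big),\\
\epsilon_tF=F(\phi_t,x)\in\E((t)).
\end{gather*}
For $A\in\E_2$ they are $\iota_\pm A=A$ and $\epsilon_tA=(e^{tD_y}A)|_{y=x}$.
They extend to $\CM$ because the targets are vector spaces over $\C((y))((x))$,
$\C((x))((y))$ and $K((t))$, in which every $q\in\CQ$ has nonzero image. The
case $W=\C$ gives ring homomorphisms on $\CO$, and each expansion respects
multiplication by $\CO$. The maps $\iota_\pm$ are clearly injective.

\begin{lemt}\label{lem:eps}
The map $\epsilon_t$ is injective. For $F\in\CM$ and $\lambda\in\Gamma$,
\begin{align}
\epsilon_t(D_xF)&=(D-\partial_t)\,\epsilon_tF,\label{eq:eD}\\
\epsilon_t\big(F(x,y)\big)&=e^{tD}\epsilon_{-t}F,\label{eq:eswap}\\
\epsilon_t\big(F(\lambda y,\lambda x)\big)
&=(\epsilon_{\kappa(\lambda)t}F)^\lambda.\label{eq:escale}
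\end{align}
\end{lemt}

\begin{proof}
Let $A\in\E_2$ with $\epsilon_tA=0$. Each $\partial_y^n$ is a $\C((y))$-linear
combination of powers of $D_y$, so all $y$-derivatives of $A$ vanish at $y=x$.
The same then holds for each homogeneous component of $Aw$, $w\in W$. Such a
component is a Laurent polynomial, hence zero. Thus $A=0$.

On $\E_2$ and on $\CQ$, the identities follow from \eqref{eq:kappa} and the
chain rule $D(A|_{y=x})=((D_y+D_x)A)|_{y=x}$. They pass to fractions, since
both sides of \eqref{eq:eD} obey the Leibniz rule and both sides of the other
two are multiplicative.
\end{proof}

\begin{dfnt}
Two fields $a,b$ are \emph{$\Gamma$-local} ($\Gamma$-quasi local in
\cite{CLTW}) if $q(y,x)[a(y),b(x)]=0$ for some $q\in\CQ$. A set of fields is
$\Gamma$-local if any two of its elements, equal or not, are.
\end{dfnt}

For such a pair, $q\,a(y)b(x)=q\,b(x)a(y)$ lies in $\E_2$. Hence $a,b$ are
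$\Gamma$-local if and only if there is a fraction $\la a,b\ra\in\CM$,
necessarily unique, with
\[
\iota_+\la a,b\ra=a(y)b(x),\qquad \iota_-\la a,b\ra=b(x)a(y).
\]
The \emph{$\phi$-products} of \cite{Li2} are defined by
\[
\YE(a,t)b=\sum_{n\in\Z}(a^\phi_nb)\,t^{-n-1}=\epsilon_t\la a,b\ra .
\]
Since $\iota_\pm$ commute with derivatives and rescalings, we have
$\la a,Db\ra=D_x\la a,b\ra$ and
$\la a^\lambda,b^\mu\ra=\la a,b\ra(\lambda y,\mu x)$ for
$\lambda,\mu\in\Gamma$. The definition, \eqref{eq:eD} and \eqref{eq:escale} give
\begin{gather}
\YE(1_W,t)b=b,\quad \YE(a,t)1_W=e^{tD}a,\quad
[D,\YE(a,t)]b=\partial_t\YE(a,t)b,\label{eq:vac}\\
\YE(a^\lambda,t)b^\lambda=\big(\YE(a,\kappa(\lambda)t)b\big)^\lambda.
\label{eq:scale}
\end{gather}

Next comes the residue theorem. We write $F(\lambda\phi_t,x)$ for
$\epsilon_t(F(\lambda y,x))$. This series has no pole in $t$ unless
$y-\lambda x$ divides the denominator of $F$.

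\begin{lemt}\label{lem:res}
For $F\in\CM$,
\[
\Res_y\,p(y)^{-1}(\iota_+F-\iota_-F)
=\sum_{\lambda\in\Gamma}\kappa(\lambda)\Res_tF(\lambda\phi_t,x).
\]
\end{lemt}

\begin{proof}
By partial fractions we may assume that $F=p(y)A/(y-\mu x)^{k+1}$ with
$A\in\E_2$, $\mu\in\Gamma$ and $k\in\N$. Only $\lambda=\mu$ then contributes on
the right. The two expansions of $(y-\mu x)^{-k-1}$ differ by
$\sum_{n\in\Z}\binom nk(\mu x)^{n-k}y^{-n-1}$, so the left side is
\[
\tfrac1{k!}(\partial_y^kA)(\mu x,x)=\Res_\xi\,A(\mu x+\xi,x)\,\xi^{-k-1}.
\]
Make the invertible formal change of variable $\xi=\mu(\phi_t-x)$. By
\eqref{eq:kappa}, $d\xi/dt=\mu p(\phi_t)=\kappa(\mu)p(\mu\phi_t)$, so the
residue becomes $\kappa(\mu)\Res_tF(\mu\phi_t,x)$.
\end{proof}

For a field $a$ and $f\in K$, put $a[f]=\Res_yf(y)p(y)^{-1}a(y)\in\End W$. The
main result of this section is the commutator formula together with its
converse.

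\begin{prpt}\label{prop:comm}
Let $a,b\in\E$, and consider the relation
\begin{equation}\label{eq:comm}
\big[a[f],b(x)\big]=\sum_{\lambda\in\Gamma}\kappa(\lambda)
\Res_tf(\lambda\phi_t)\,c_\lambda(t),
\end{equation}
where the $c_\lambda(t)\in t^{-1}\E[t^{-1}]$ are almost all zero.
\begin{enumerate}
\item[(i)] If $a,b$ are $\Gamma$-local, then \eqref{eq:comm} holds for all
$f\in K$ with $c_\lambda(t)$ the polar part of $\YE(a^\lambda,t)b$.
\item[(ii)] If \eqref{eq:comm} holds for some family $(c_\lambda)$ and all
$f=x^np(x)$, $n\in\Z$, then $a,b$ are $\Gamma$-local and $c_1(t)$ is the polar
part of $\YE(a,t)b$.
\end{enumerate}
\end{prpt}

\begin{proof}
For (i), apply Lemma \ref{lem:res} to $F=f(y)\la a,b\ra$.

Under the hypothesis of (ii), linearity and \eqref{eq:kappa} give
\begin{equation}\label{eq:test}
\Res_yP(y,x)[a(y),b(x)]=\sum_{\lambda\in\Gamma}\lambda
\Res_tP(\lambda\phi_t,x)\,p(\phi_t)\,c_\lambda(t)
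\end{equation}
for all $P\in\C[y^{\pm1},x]$. The summand for $\lambda$ vanishes if
$(y-\lambda x)^N$ divides $P$, where $N$ is the order of the pole of
$c_\lambda$. So there is $q\in\CQ$ such that the right side vanishes for
$P=y^nq$ and all $n\in\Z$. This means that $q\,[a(y),b(x)]=0$.

By (i), \eqref{eq:test} now also holds for the polar parts of the
$\YE(a^\lambda,t)b$. Subtracting, we find that its right side is zero for the
family of differences $d_\lambda(t)$. Suppose that $d_1$ has a pole of exact
order $j+1\ge1$. Take $P=(y-x)^jq_1$, where $q_1$ is a product of factors
$y-\lambda x$ with $\lambda\ne1$ that kills all summands with $\lambda\neq 1$.
Then $P(\phi_t,x)p(\phi_t)$ is $t^j$ times a unit of $K[[t]]$, so the remaining
summand is nonzero. This contradiction shows that $d_1=0$.
\end{proof}

\section{$\phi$-coordinated quasi modules of vertex algebras}

In this section we restate the module axioms in terms of $\YE$, and show that
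every $\Gamma$-local set lies in a vertex algebra.

We use the locality axioms, which are equivalent to the Jacobi identity
\cite{Li1,K}. Thus a \emph{vertex algebra} is a space $V$ with a vector $\vac$,
an operator $\D$ and a linear map $Y(\cdot,t):V\to\Hom(V,V((t)))$ such that
\[
Y(\vac,t)=1,\qquad Y(v,t)\vac=e^{t\D}v,\qquad [\D,Y(v,t)]=\partial_tY(v,t),
\]
and $(s-t)^k[Y(u,s),Y(v,t)]=0$ for some $k\in\N$ depending on $u,v$. Every
vertex algebra satisfies skew symmetry, $Y(u,t)v=e^{t\D}Y(v,-t)u$.
A \emph{$(G,\chi)$-vertex algebra} has in addition a representation $R$ of $G$
with $R_g\vac=\vac$ and $R_gY(v,t)R_g^{-1}=Y(R_gv,\chi(g)t)$.

\begin{dfnt}[\cite{JKLT,CLTW}]
A \emph{$(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi module} for a
$(G,\chi)$-vertex algebra $V$ is a space $W$ with a linear map $Y_W:V\to\E$,
$v\mapsto Y_W(v)=Y_W(v,x)$, such that for all $u,v\in V$ and $g\in G$:
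\begin{enumerate}
\item[(M1)] $Y_W(\vac)=1_W$ and $Y_W(R_gv,x)=Y_W(v,\chi_\phi(g)^{-1}x)$;
\item[(M2)] $q(y,x)Y_W(u,y)Y_W(v,x)\in\E_2$ for some $q\in\CQ$;
\item[(M3)] for some nonzero polynomial $P$, the series
$A=P(y,x)Y_W(u,y)Y_W(v,x)$ lies in $\E_2$ and
$A(\phi_t,x)=P(\phi_t,x)Y_W(Y(u,t)v,x)$.
\end{enumerate}
\end{dfnt}

\begin{lemt}\label{lem:mod}
Let $Y_W:V\to\E$ be linear and satisfy {\rm(M1)}. Then {\rm(M2)} and {\rm(M3)}
hold if and only if $Y_W(V)$ is $\Gamma$-local and
\begin{equation}\label{eq:hom}
Y_W(Y(u,t)v)=\YE(Y_W(u),t)\,Y_W(v)\qquad(u,v\in V).
\end{equation}
In this case $Y_W(\D u)=DY_W(u)$.
\end{lemt}

\begin{proof}
For the ``if'' part, take for both $q$ and $P$ an element of $\CQ$ that kills
the commutator of $Y_W(u)$ and $Y_W(v)$.

Conversely, (M2) provides $F_{u,v}\in\CM$ with
$\iota_+F_{u,v}=Y_W(u,y)Y_W(v,x)$. In (M3) we have $A=PF_{u,v}$, and
$P(\phi_t,x)\ne0$ by Lemma \ref{lem:eps}. Cancelling this factor gives
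$Y_W(Y(u,t)v)=\epsilon_tF_{u,v}$. For $v=\vac$ this says that
$Y_W(e^{t\D}u)=e^{tD}Y_W(u)$. Skew symmetry and \eqref{eq:eswap} now give
\[
\epsilon_tF_{u,v}=e^{tD}\epsilon_{-t}F_{v,u}=\epsilon_t\big(F_{v,u}(x,y)\big).
\]
Hence $F_{u,v}(y,x)=F_{v,u}(x,y)$, and so $\iota_-F_{u,v}=Y_W(v,x)Y_W(u,y)$.
Thus the two fields are $\Gamma$-local, with $\la Y_W(u),Y_W(v)\ra=F_{u,v}$.
\end{proof}

The next lemma obtains Dong's lemma and the locality axiom from one series.

\begin{lemt}\label{lem:three}
Let $a,b,c\in\E$ be such that the pairs $(a,b)$, $(a,c)$ and $(b,c)$ are
$\Gamma$-local. Then $a$ and $b^\phi_nc$ are $\Gamma$-local for all $n\in\Z$,
and
\[
(s-t)^k\big[\YE(a,s),\YE(b,t)\big]c=0
\]
for some $k\in\N$ depending only on $a$ and $b$.
\end{lemt}

\begin{proof}
Choose $q\in\CQ$ for the pair $(a,b)$. Replacing it by $q(y,x)q(x,y)$, we may
assume that it is symmetric. Choose one $r\in\CQ$ for both $(a,c)$ and $(b,c)$.
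The series
\[
T(y,z,x)=q(y,z)\,r(y,x)\,r(z,x)\,a(y)b(z)c(x)
\]
is unchanged when $a(y),b(z),c(x)$ are permuted. Each of them can be placed on
the right, so $T\in\Hom(W,W((y,z,x)))$.

The substitution $z=\phi_t$ turns $r(z,x)b(z)c(x)$ into $r(\phi_t,x)\YE(b,t)c$.
It commutes with composition, on either side, with the coefficients of $a(y)$.
Therefore
\[
T(y,\phi_t,x)=\pi\cdot a(y)\big(\YE(b,t)c\big)
=\pi\cdot\big(\YE(b,t)c\big)a(y),
\]
where $\pi=q(y,\phi_t)\,r(y,x)\,r(\phi_t,x)$. Now $\pi$ is a unit of
$\CO((t))$, because $q(y,\phi_t)r(y,x)$ is a power series in $t$ with constant
term in $\CQ$, and $0\ne r(\phi_t,x)\in K((t))$. So $\pi^{-1}T(y,\phi_t,x)$
lies in $\CM((t))$, and its coefficient of $t^{-n-1}$ has the expansions
$a(y)(b^\phi_nc)(x)$ and $(b^\phi_nc)(x)a(y)$ under $\iota_+$ and $\iota_-$.
This proves the first assertion, and shows that
$\pi\,\la a,\YE(b,t)c\ra=T(y,\phi_t,x)$.

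Applying $\epsilon_s$ to the coefficients of the last equality, we obtain
\begin{equation}\label{eq:three}
q(\phi_s,\phi_t)\,r(\phi_s,x)\,r(\phi_t,x)\;\YE(a,s)\YE(b,t)c
=T(\phi_s,\phi_t,x).
\end{equation}
Exchanging $(a,y,s)$ with $(b,z,t)$ changes neither the scalar factor nor the
right side. So \eqref{eq:three} also holds for $\YE(b,t)\YE(a,s)c$.

In $K[[s,t]]$, the series $\phi_s-\lambda\phi_t$ is a unit for $\lambda\ne1$,
and $\phi_s-\phi_t=(s-t)(p(x)+\cdots)$ is $s-t$ times a unit. Since $x=\phi_0$,
the scalar factor equals $(s-t)^k(st)^l\omega$, where $\omega$ is a unit and
$k,l$ are the multiplicities of $y-x$ in $q,r$. Hence both products, multiplied
by $(s-t)^k$, equal $(st)^{-l}\omega^{-1}T(\phi_s,\phi_t,x)\in\E((s,t))$.
\end{proof}

We come to the main result of this section.

\begin{thm}\label{thm:va}
Every $\Gamma$-local set $S\subset\E$ lies in a $\Gamma$-local subspace $U$
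such that $(U,\YE,1_W)$ is a vertex algebra with $\D=D$.
\end{thm}

\begin{proof}
For $X\subset\E$, let $X'$ be the subspace of fields that are $\Gamma$-local
with every element of $X$. Put $U=S''$; it contains $S$ and $1_W$. From
$S\subset S'$ we get $U\subset S'$, so $U$ is $\Gamma$-local. For $b,c\in U$,
Lemma \ref{lem:three} applies with any $a\in S'$ and shows that
$b^\phi_nc\in U$. In particular $Db=b^\phi_{-2}1_W\in U$. The axioms are
\eqref{eq:vac} and the second assertion of Lemma \ref{lem:three}.
\end{proof}

\section{Equivariant $\phi$-coordinated quasi $V_{\CC/H}$-modules}

In this section we recall the objects that occur in the main theorem and then
prove it. A \emph{conformal algebra} is a $\C[\partial]$-module $\CC$ with
products $a_jb$, $j\in\N$, subject to the axioms of \cite{K}, which we shall not
use directly. Any vertex algebra is a conformal algebra with $\partial=\D$.

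\begin{prpt}[\cite{K,P}]\label{prop:univ}
The universal enveloping vertex algebra $V_\CC$ contains $\CC$ as a conformal
subalgebra and is generated by it. Every homomorphism of conformal algebras
from $\CC$ to a vertex algebra $U$ extends uniquely to a homomorphism of vertex
algebras $V_\CC\to U$.
\end{prpt}

Let $(\CC,R)$ be a \emph{$(G,\chi)$-conformal algebra} \cite{Li3}. This means
that $R$ is a representation of $G$ on $\CC$ with
\[
R_g\partial=\chi(g)\partial R_g,\qquad
R_g(a_jb)=\chi(g)^{-j-1}(R_ga)_j(R_gb),
\]
and that for given $a,b$ only finitely many pairs $(g,j)$ have $(R_ga)_jb\ne0$.
The Lie algebra $\wh\CC_\phi[G]$ of \cite{CLTW} is the quotient of $\CC\ot K$
by the relations
\begin{equation}\label{eq:rel}
\overline{\partial a\ot f}=-\overline{a\ot Df},\qquad
\overline{a\ot f}=\chi(g)\,\overline{R_{g^{-1}}a\ot f^{\chi_\phi(g)}},
\end{equation}
with the bracket
\begin{equation}\label{eq:bracket}
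[\overline{a\ot f_1},\overline{b\ot f_2}]=\sum_{g\in G}\sum_{j\ge0}
\frac{\chi(g)}{j!}\,
\overline{(R_{g^{-1}}a)_jb\ot D^j\big(f_1^{\chi_\phi(g)}\big)f_2}.
\end{equation}
For $a\in\CC$, set $a^G_\phi(z)=\sum_{n\in\Z}\overline{a\ot x^np(x)}\,z^{-n-1}$.

Let $\bar\chi,\bar\chi_\phi$ be the characters induced on $G/H$. They give the
same $\Gamma$ and $\kappa$ as before. The space
$\CC/H=\CC/\mathrm{span}\{R_ha-a\mid h\in H,\,a\in\CC\}$ is a
$(G/H,\bar\chi)$-conformal algebra under the induced $\partial$ and $R$ and the
products
\begin{equation}\label{eq:CH}
(aH)_j(bH)=\sum_{h\in H}\big((R_ha)_jb\big)H,
\end{equation}
and its group action extends to make $V=V_{\CC/H}$ a $(G/H,\bar\chi)$-vertex
algebra \cite{Li3}. For $v\in V$ and $\lambda=\chi_\phi(g)$ we write
$v^\lambda=R_{g^{-1}H}v$. Then
\begin{equation}\label{eq:Vscale}
Y(u^\lambda,t)v^\lambda=\big(Y(u,\kappa(\lambda)t)v\big)^\lambda,
\end{equation}
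and the equivariance in (M1) reads $Y_W(v^\lambda)=Y_W(v)^\lambda$.

\begin{dfnt}\label{def:restricted}
A $\wh\CC_\phi[G]$-module $W$ is \emph{restricted} if for all $a\in\CC$ and
$w\in W$ there is $N$ such that $\overline{a\ot f}\,w=0$ for all
$f\in x^N\C[[x]]$.
\end{dfnt}

Expanding $f/p$ in powers of $x$, we see that this is equivalent to saying that
each $a^G_\phi(x)$ acts as a field and that $\overline{a\ot f}$ acts as
$a^G_\phi[f]$.

\begin{lemt}\label{lem:lie}
The rule $\theta(aH)=a^G_\phi(x)$ identifies the restricted
$\wh\CC_\phi[G]$-module structures on $W$ with the linear maps
$\theta:\CC/H\to\E$ such that
\begin{gather}
\theta(\partial a)=D\theta(a),\qquad \theta(a^\lambda)=\theta(a)^\lambda,
\label{eq:R1}\\
\big[\theta(a)[f],\theta(b)\big]=\sum_{\lambda\in\Gamma}\kappa(\lambda)
\Res_tf(\lambda\phi_t)\sum_{j\ge0}\theta\big((a^\lambda)_jb\big)t^{-j-1}
\label{eq:R2}
\end{gather}
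for all $a,b\in\CC/H$, $\lambda\in\Gamma$ and $f\in K$.
\end{lemt}

\begin{proof}
Given a linear map $\theta:\CC\to\E$, we must decide when
$a\ot f\mapsto\theta(a)[f]$ respects \eqref{eq:rel} and \eqref{eq:bracket}.
A field $c$ is determined by the operators $c[f]$. Integration by parts, the
substitution $y\mapsto\lambda y$ and the definition give, respectively,
\[
c[Df]=-(Dc)[f],\qquad c[f]=\kappa(\lambda)\,c^\lambda[f^\lambda],\qquad
c[f_1f_2]=(f_1c)[f_2].
\]
By the first two formulas, \eqref{eq:rel} is respected exactly when
$\theta\partial=D\theta$ and $\theta(R_{g^{-1}}a)=\theta(a)^{\chi_\phi(g)}$,
that is, when $\theta$ factors through $\CC/H$ and satisfies \eqref{eq:R1}. By
the third, \eqref{eq:bracket} is respected exactly when
\[
\big[\theta(a)[f],\theta(b)\big]=\sum_{g\in G}\sum_{j\ge0}\frac{\chi(g)}{j!}
D^j\big(f^{\chi_\phi(g)}\big)\,\theta\big((R_{g^{-1}}a)_jb\big).
\]
Here $\frac1{j!}D^j(f^\lambda)=\Res_tf(\lambda\phi_t)t^{-j-1}$. Collecting the
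terms with $\chi_\phi(g)=\lambda$ by means of \eqref{eq:CH}, we get
\eqref{eq:R2}.
\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 5.12]{CLTW}}]\label{thm:main}
Let $(\CC,R)$ be a $(G,\chi)$-conformal algebra, $H=\ker\chi_\phi$, and $W$ a
vector space. The formula
\[
Y_W(aH,z)=a^G_\phi(z)\qquad(a\in\CC)
\]
defines a bijection between the restricted $\wh\CC_\phi[G]$-module structures
on $W$ and the $(G/H,\bar\chi_\phi)$-equivariant $\phi$-coordinated quasi
$V_{\CC/H}$-module structures on $W$.
\end{thm}

\begin{proof}
Let $W$ be a restricted module, with $\theta$ as in Lemma \ref{lem:lie}. By
\eqref{eq:R2} and Proposition \ref{prop:comm}(ii), the set $S=\theta(\CC/H)$ is
$\Gamma$-local and $\theta(a)^\phi_j\theta(b)=\theta(a_jb)$ for $j\ge0$. Also
$\theta\partial=D\theta$. So $\theta$ is a homomorphism of conformal algebras
into the vertex algebra $U$ of Theorem \ref{thm:va}. By Proposition
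\ref{prop:univ} it extends to a homomorphism $Y_W:V\to U$. Thus $Y_W(V)$ is
$\Gamma$-local, $Y_W(\vac)=1_W$, and \eqref{eq:hom} holds.

Fix $\lambda\in\Gamma$. By \eqref{eq:hom}, \eqref{eq:scale} and
\eqref{eq:Vscale}, the vectors $v$ with $Y_W(v^\lambda)=Y_W(v)^\lambda$ form a
vertex subalgebra of $V$. It contains $\CC/H$ by \eqref{eq:R1}, so it is all of
$V$. By Lemma \ref{lem:mod}, $(W,Y_W)$ is an equivariant $\phi$-coordinated
quasi module.

Conversely, let $(W,Y_W)$ be such a quasi module, and let $\theta$ be the
restriction of $Y_W$ to $\CC/H$. By (M1) and Lemma \ref{lem:mod}, $\theta$
satisfies \eqref{eq:R1}, its image is $\Gamma$-local, and
$(\theta(a)^\lambda)^\phi_j\theta(b)=\theta((a^\lambda)_jb)$ for $j\ge0$.
Proposition \ref{prop:comm}(i) then gives \eqref{eq:R2}, so $W$ is a restricted
module by Lemma \ref{lem:lie}.

Both constructions preserve $\theta$. This map determines the Lie algebra
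action, and it determines $Y_W$ by \eqref{eq:hom}, because $\CC/H$ generates
$V$. So the constructions are inverse to each other.
\end{proof}

\begin{remt}\label{rem:restricted}
The wording of \cite[Definition 5.10]{CLTW} asks only that each $a^G_\phi(z)$
act as a field. That $\overline{a\ot f}$ acts as $a^G_\phi[f]$ for infinite
series $f$ is implicit there (cf.\ \cite[Lemma 4.3]{CLTW}), and Definition
\ref{def:restricted} makes it explicit.

If $p$ is a Laurent polynomial, our construction of $Y_W$ works under the
weaker wording as well. Indeed, $p\,\C[x^{\pm1}]$ is then closed under $D$,
products and rescaling by $\Gamma$. So the proof of Lemma \ref{lem:lie} yields
\eqref{eq:R1}, and \eqref{eq:R2} for $f=x^np$, which is all that Proposition
\ref{prop:comm}(ii) requires.

For general $p$ the theorem is false under the weaker wording. Take $G=1$,
$p=e^x$ and the free module $\CC=\C[\partial]c$ with zero products. Then
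$\wh\CC_\phi[G]$ is the abelian Lie algebra $c\ot K$. Let it act on $W=\C$ by a
linear form $\tau$ on $K$ with $\tau(x^ne^{mx})=\delta_{n,-1}\delta_{m,2}$ for
$n\in\Z$ and $m\ge1$. Since $D^k(x^np)\in e^{(k+1)x}\C[x^{\pm1}]$, the series
$(\partial^kc)^G_\phi$ acts as $0$ for $k\ne1$. It acts as $-1$ for $k=1$,
because $D(x^np)=(nx^{n-1}+x^n)e^{2x}$. All these are fields, but they violate
the identity $Y_W(\partial c)=DY_W(c)$ of Lemma \ref{lem:mod}.
\end{remt}

\section{Applications}

In this section we recover two further results of \cite{CLTW}. First let $G$ be
trivial and write $\wh\CC_\phi$ for $\wh\CC_\phi[G]$. Then $\CQ$ consists of
the nonzero multiples of the powers of $y-x$. By Lemma \ref{lem:mod} one may
take $P=(y-x)^k$ in (M3), and this is the definition of a
\emph{$\phi$-coordinated module}. So Theorem \ref{thm:main} specializes as
follows.

\begin{prpt}[{\cite[Theorem 4.5]{CLTW}}]
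For every conformal algebra $\CC$, the restricted $\wh\CC_\phi$-module
structures on a vector space correspond bijectively to the $\phi$-coordinated
$V_\CC$-module structures on it.
\end{prpt}

Second, we obtain the commutator formula in its delta function form, where
$\delta(z)=\sum_{n\in\Z}z^n$.

\begin{prpt}[{\cite[Proposition 5.3]{CLTW}}]
Let $W$ be a $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi module for
any $(G,\chi)$-vertex algebra $V$. For $u,v\in V$,
\[
[Y_W(u,y),Y_W(v,x)]=\sum_{g}\sum_{j\ge0}\frac{\chi(g)}{j!}\,
Y_W\big((R_{g^{-1}}u)_jv,x\big)\,
D_x^j\Big(\frac{p(y)}{y}\,\delta\Big(\frac{\chi_\phi(g)x}{y}\Big)\Big),
\]
where $g$ runs over a set of representatives of $G/H$.
\end{prpt}

\begin{proof}
By Lemma \ref{lem:mod} and (M1), Proposition \ref{prop:comm}(i) applies to
$Y_W(u)$ and $Y_W(v)$ with
$c_{\chi_\phi(g)}(t)=\sum_{j\ge0}Y_W((R_{g^{-1}}u)_jv)\,t^{-j-1}$. Take
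$f=x^np(x)$, multiply by $y^{-n-1}$ and sum over $n\in\Z$.
\end{proof}

\end{document}
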